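# Proof-Relevant Interpolation for Martin-Löf's Extensional Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craig's interpolation theorem holds for intuitionistic first-order logic. For simple type theory it even holds at the level of proofs: A term from a type of one theory to a type of another factors through a type of their common part. The known proofs of the latter result inspect normal forms and do not apply to dependent types with equality reflection.

We prove proof-relevant interpolation for Martin-Löf's extensional type theory over arbitrary signatures, with or without disjoint sums, and show that interpolants are unique up to common refinement. In categorical terms, every pushout of locally cartesian closed categories is an exact square. The same holds for locally cartesian closed ∞-categories. The proof uses a Kripke model whose worlds are pairs of structures that agree on the shared signature. We derive amalgamation and Beth definability for terms and types, and we show that the theorem fails when natural numbers are added.

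*Key words:* interpolation, dependent types, Kripke models, locally cartesian closed categories, definability.

## 1. Introduction and Related Work

Martin-Löf's extensional type theory ([ML84], MLTT) is both a logic and a language for specifying mathematical structures. Its theories are signatures, which declare types, operations, and axioms. If two signatures $\Sigma_1$ and $\Sigma_2$ extend a signature $\Sigma_0$, their union has terms that mix the two vocabularies. The interpolation problem asks whether every such term from a $\Sigma_1$-type to a $\Sigma_2$-type factors through a $\Sigma_0$-type.

For provability alone, interpolation is due to Craig ([Cra57]) in classical logic and to Schütte ([Sch62]) in intuitionistic logic. In [Pit83], Pitts recast it as a property of pushouts of Heyting pretoposes, and [DLY26] treats fragments of geometric logic in a similar form. The proof-relevant statement, in which the two factors must compose to the given proof, was established by Čubrić ([Čub94]) for the simply typed λ-calculus with sums, and thus for bicartesian closed categories. In [Sau25], it is proved for several sequent calculi, and [LBS26] gives a new, formalized proof of Čubrić's theorem that also tracks polarities.

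None of these results covers dependent types, and we know of no interpolation theorem that does, even for inhabitation. The proof-relevant results all proceed by induction on normal or cut-free proofs. In MLTT, equality is undecidable already over one base type ([CCD17]), and a term does not record the equations that make it well-typed.

We solve the problem for MLTT. Signatures correspond to locally cartesian closed (LCC) categories, and unions of signatures to pushouts. Our main result is that for every pushout

$$\begin{array}{ccc}\mathcal A&\xrightarrow{\;G\;}&\mathcal C\\ {\scriptstyle F}\downarrow&&\downarrow{\scriptstyle J}\\ \mathcal B&\xrightarrow{\;I\;}&\mathcal D\end{array}\tag{1}$$

of LCC categories, composition induces a bijection

$$\operatorname*{colim}_{(a,\;u:\,b\to Fa)}\ \mathcal C(Ga,c)\ \cong\ \mathcal D(Ib,Jc).$$

Thus, (1) is an exact square in the sense of [Gui80]. Surjectivity says that interpolants exist, and injectivity says that they are unique up to common refinement. The theorem also holds, with mapping spaces, for LCC ∞-categories, which model intensional type theory with function extensionality ([Kap17]). It is the dependently typed analogue of Čubrić's theorem but does not imply it, because our interpolants may use dependent types even when the input does not.

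Our model resembles the Kripke semantics of Awodey and Rabe ([AR11]). They embed the syntactic category fully and faithfully into a category of indexed sets while preserving dependent products. Consequently, every indexed element of their model is a term. We treat two signatures at once and build a model in which every natural transformation from a $\Sigma_1$-type to a $\Sigma_2$-type is an interpolant. A gluing argument then shows that this interpolant factors the term we started from.

Several ideas enter the construction. Using structures as worlds goes back to Joyal's completeness theorem (see [MR77]), and pairs of structures occur in Gabbay's proof of intuitionistic interpolation (see [Mak95]). Amalgamating two representations over a third follows Pitts, who pulls back open maps of toposes. Our Lem. 4.4 plays the role of openness, and it is a form of the Frobenius condition for locally connected maps ([BP80]). Gluing is a standard construction (see [Joh02]).

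Sect. 2 states the problem, and Sect. 3 collects categorical preliminaries. Sect. 4 develops two operations on structures, from which Sect. 5 builds the Kripke model. Sect. 6 compares that model with the syntax. We prove interpolation in Sect. 7 and definability in Sect. 8, and we treat sums and natural numbers in Sect. 9.

## 2. Syntax

### 2.1. Signatures

We use the calculus of [AR11]. Its types are formed from type constants, the unit type $1$, identity types $\mathrm{Id}(s,s')$, dependent sums $\sum_{x:S}T$, and dependent products $\prod_{x:S}T$. Identity types are extensional: The judgment $s\equiv s'$ holds iff $\mathrm{Id}(s,s')$ is inhabited. A **signature** is a list of declarations of term constants $c:S$ and type constants $a:(\Gamma)\,\mathrm{type}$. Axioms are declared as term constants. We write $\mathrm{Iso}(S,T)$ for the type of pairs of functions $S\to T$ and $T\to S$ together with proofs that they are mutually inverse.

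We fix signatures

$$\Sigma_0,\qquad \Sigma_1=\Sigma_0,\Theta_1,\qquad \Sigma_2=\Sigma_0,\Theta_2,\qquad \Sigma_{12}=\Sigma_0,\Theta_1,\Theta_2,$$

where $\Theta_1$ and $\Theta_2$ declare disjoint sets of names.

### 2.2. Interpolants

**Definition 2.1 (Interpolants).** Let $\Gamma$ be a context over $\Sigma_0$. In this context, let $S$ be a type over $\Sigma_1$, let $T$ be a type over $\Sigma_2$, and let $t:S\to T$ be a term over $\Sigma_{12}$. An **interpolant** of $t$ consists of

- a type $R$ over $\Sigma_0$,
- a term $u:S\to R$ over $\Sigma_1$,
- a term $v:R\to T$ over $\Sigma_2$,

all in context $\Gamma$, such that $v\circ u\equiv t$ over $\Sigma_{12}$. An interpolant $(R',u',v')$ **refines** $(R,u,v)$ if there is a term $g:R'\to R$ over $\Sigma_0$ such that $g\circ u'\equiv u$ over $\Sigma_1$ and $v\circ g\equiv v'$ over $\Sigma_2$.

If $\Theta_1$ declares only terms, an interpolant is obtained by abstracting over them. The difficulty lies in the type constants, over which MLTT cannot quantify.

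**Example 2.2.** Let $\Sigma_0$ declare types $X$ and $Z$, and put

$$\Theta_1:=\quad P:(x{:}X)\,\mathrm{type},\quad x_0:X,\quad x_1:X,\quad p:P\,x_0,\quad k:P\,x_1\to Z,$$

$$\Theta_2:=\quad e:\textstyle\prod_{x:X}\prod_{y:X}\mathrm{Id}(x,y).$$

Over $\Sigma_{12}$, the term $k\,p$ has type $Z$. It does not mention $e$, although it is well-typed only because of $e$. As a term $1\to Z$, it has the interpolant

$$R=\textstyle\sum_{x:X}\sum_{y:X}(\mathrm{Id}(x,y)\to Z),\qquad u\,{*}=\langle x_0,\langle x_1,\lambda q.\,k\,p\rangle\rangle,\qquad v\,\langle x,\langle y,h\rangle\rangle=h\,(e\,x\,y).$$

## 3. Categorical Preliminaries

The categorical statements in Sect. 3–6, as well as Thm. 7.1 and Thm. 9.1, have two readings. In the **ordinary** reading, $\mathcal S$ is the category of sets. In the **homotopical** reading, categories are ∞-categories, $\mathcal S$ is the ∞-category of spaces, and homs, limits, and fibers are meant as in [Lur09]. We use elements only to name canonical maps, so that the proofs apply to both readings. Statements about syntax use the ordinary one.

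We write $X_y$ for the fiber of a map $X\to Y$ over $y$, and $h^e$ for the functor $\mathcal E(e,-)$. For maps $z\to y$ and $f:y\to x$, the dependent product is $\Pi_fz\to x$, with evaluation map $\mathrm{ev}:\Pi_fz\times_xy\to z$. A category is LCC if it has finite limits and dependent products, and a functor is LCC if it preserves them.

**Definition 3.1 (Pushouts).** Let $F:\mathcal A\to\mathcal B$ and $G:\mathcal A\to\mathcal C$ be LCC functors between small LCC categories. A **cocone** with LCC vertex $\mathcal E$ consists of LCC functors $U:\mathcal B\to\mathcal E$ and $V:\mathcal C\to\mathcal E$ and an isomorphism $\gamma:UF\cong VG$. A cocone $(I,J,\iota)$ with small vertex $\mathcal D$ is a **pushout** if, for every locally small LCC category $\mathcal E$, composition is an equivalence from the groupoid of LCC functors $\mathcal D\to\mathcal E$ to the groupoid of cocones with vertex $\mathcal E$.

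Syntax enters only through the standard correspondence between MLTT and LCC categories ([See84], [Hof94], [CD14]; see [CCD17] for the form of the universal property). The closed types over $\Sigma$ and the function terms modulo $\equiv$ form an LCC category $\mathrm{Syn}(\Sigma)$. Naturally in $\Sigma$, the groupoid of LCC functors $\mathrm{Syn}(\Sigma)\to\mathcal E$ is equivalent to the groupoid of interpretations of $\Sigma$ in $\mathcal E$. Such an interpretation chooses, one declaration at a time, an object over $[\![\Gamma]\!]$ for each $a:(\Gamma)\,\mathrm{type}$ and a global element of $[\![S]\!]$ for each $c:S$.

**Lemma 3.2.** *The category $\mathrm{Syn}(\Sigma_{12})$ is the pushout of $\mathrm{Syn}(\Sigma_1)$ and $\mathrm{Syn}(\Sigma_2)$ over $\mathrm{Syn}(\Sigma_0)$.*

*Proof.* An interpretation of $\Sigma_{12}$ is a pair of interpretations of $\Sigma_1$ and $\Sigma_2$ with the same restriction to $\Sigma_0$. An isomorphism between two interpretations of $\Sigma_0$ transports any extension of one to an extension of the other. Therefore, the pairs that agree up to a specified isomorphism form an equivalent groupoid. ∎

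From now on, we fix a pushout (1). The worlds of our model will be made of the following structures.

**Definition 3.3 (Structures).** For a small LCC category $\mathcal E$, an $\mathcal E$-**structure** is a functor $\mathcal E\to\mathcal S$ that preserves finite limits. Structures and natural transformations form the category $\mathrm{Lex}(\mathcal E)$.

Structures need not preserve dependent products. Since $\mathrm{Lex}(\mathcal E)=\mathrm{Ind}(\mathcal E^{op})$, we have the following facts ([AdR94], [Lur09, Sect. 5.3.5]).

- **(L1)** $\mathrm{Lex}(\mathcal E)$ is cocomplete, filtered colimits are pointwise, and $e\mapsto h^e$ turns finite limits into colimits. Every structure $M$ is the filtered colimit of the $h^e$ over the opposite of its category of elements.
- **(L2)** Every morphism of structures is a filtered colimit, in the arrow category, of morphisms $h^x\to h^y$ induced by maps $y\to x$ ([Lur09, 5.3.5.15]).
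- **(L3)** The **reduct** functor $F^*:\mathrm{Lex}(\mathcal B)\to\mathrm{Lex}(\mathcal A)$, $M\mapsto MF$, preserves filtered colimits. Its left adjoint $F_!$ is left Kan extension, and $F_!h^a=h^{Fa}$. The same holds for $G$.

To control size, we fix an uncountable regular cardinal $\kappa$ such that the four categories in (1) are $\kappa$-small. Let $L(\mathcal E)\subseteq\mathrm{Lex}(\mathcal E)$ consist of the structures with $\kappa$-small values. These are the $\kappa$-compact objects. So the categories $L(\mathcal E)$ are essentially small and closed under finite colimits, reducts, and the left adjoints in (L3).

**Definition 3.4 (Formal Interpolants).** For $b\in\mathcal B$ and $c\in\mathcal C$, put

$$\mathrm{Int}(b,c):=(G_!F^*h^b)(c)=\operatorname*{colim}_{(a,\;u:\,b\to Fa)}\mathcal C(Ga,c).$$

This colimit is filtered by (L1). For a cocone $(U,V,\gamma)$ with vertex $\mathcal E$, the map

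$$F^*h^b=\mathcal B(b,F-)\longrightarrow\mathcal E(Ub,UF-)\cong G^*\mathcal E(Ub,V-)$$

has a transpose $G_!F^*h^b\to\mathcal E(Ub,V-)$. We denote its component at $c$ by

$$\chi:\mathrm{Int}(b,c)\to\mathcal E(Ub,Vc).$$

Thus, $\chi$ sends the class of $(a,u,v)$ to $Vv\circ\gamma_a\circ Uu$. It is compatible with isomorphisms of cocones and with composing a cocone with a functor.

## 4. Operations on Structures

We need two ways of enlarging a structure. The first adjoins a single element, and the second enlarges the reduct by a prescribed amount.

**Definition 4.1 (Generic Elements).** Let $M$ be an $\mathcal E$-structure, $f:y\to x$ a map in $\mathcal E$, and $\xi\in M(x)$. We define $M\to M[\xi,f]$ as the pushout of $h^x\to h^y$ along $\xi:h^x\to M$. The **generic element** $\eta\in M[\xi,f](y)$ is the one given by $h^y\to M[\xi,f]$.

A morphism $M[\xi,f]\to M'$ is thus a morphism $M\to M'$ together with an element of $M'(y)$ over the image of $\xi$. Dependent products let us compute this pushout.

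**Lemma 4.2 (Abstraction).** *For every $z\to y$, the map*

$$M(\Pi_fz)_\xi\longrightarrow M[\xi,f](z)_\eta,\qquad s\mapsto\mathrm{ev}(s,\eta)$$

*is invertible. In particular, $M(\Pi_f(y\times e))_\xi\cong M[\xi,f](e)$ for every object $e$.*

*Proof.* The map is natural in the pair $(M,\xi)$, and both sides preserve filtered colimits of such pairs. The element $\xi$ is an object of the cofiltered category of elements of $M$. Restricting the colimit in (L1) to the objects over it writes $(M,\xi)$ as a filtered colimit of pairs $(h^d,g)$ with $g:d\to x$.

For such a pair, we have $M[\xi,f]=h^{d\times_xy}$ by (L1). Our map is then

$$\mathcal E_{/x}(d,\Pi_fz)\to\mathcal E_{/y}(d\times_xy,z),$$

which is invertible by the definition of $\Pi_f$. The last claim is the case $z=y\times e$. ∎

**Definition 4.3 (Extension).** Let $M$ be a $\mathcal B$-structure and $\varphi:F^*M\to X$ a morphism of $\mathcal A$-structures. We define $M\to M[\varphi]$ as the pushout of $F_!\varphi$ along the counit $F_!F^*M\to M$. The map $F_!X\to M[\varphi]$ transposes to a **canonical map** $X\to F^*M[\varphi]$ under $F^*M$.

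By adjunction, we have for every $\mathcal B$-structure $M'$

$$\mathrm{Hom}(M[\varphi],M')\cong\mathrm{Hom}(M,M')\times_{\mathrm{Hom}(F^*M,F^*M')}\mathrm{Hom}(X,F^*M').\tag{2}$$

One might expect the operations of $\mathcal B$ to generate new elements of the reduct from those of $X$. The next lemma says that they do not.

**Lemma 4.4 (Extension).** *The canonical map $X\to F^*M[\varphi]$ is invertible. The same holds with $G$ and $\mathcal C$ in place of $F$ and $\mathcal B$.*

*Proof.* First assume that $X=(F^*M)[\alpha,f]$ for some $f:a'\to a$ in $\mathcal A$ and $\alpha\in M(Fa)$, and that $\varphi$ is the map of Def. 4.1. By (2), we have $M[\varphi]=M[\alpha,Ff]$, and the canonical map preserves the generic element. Fix $e\in\mathcal A$ and put $z=a'\times e$. We obtain a commutative square

$$\begin{array}{ccc}M(F\Pi_fz)_\alpha&\longrightarrow&M(\Pi_{Ff}Fz)_\alpha\\ \downarrow&&\downarrow\\ X(e)&\longrightarrow&M[\alpha,Ff](Fe).\end{array}$$

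The vertical maps are those of Lem. 4.2 for $\mathcal A$ and $\mathcal B$. The top map is induced by the comparison $F\Pi_fz\to\Pi_{Ff}Fz$, which commutes with evaluation and is invertible because $F$ is LCC. So the bottom map is invertible.

In general, use (L2) to write $\varphi$ as a filtered colimit of maps $h^{a_i}\to h^{a'_i}$ induced by $f_i:a'_i\to a_i$. Let $\alpha_i:h^{a_i}\to F^*M$ be the coprojections. Since colimits commute with pushouts, $X$ is the filtered colimit of the $(F^*M)[\alpha_i,f_i]$ under $F^*M$. Both $\varphi\mapsto M[\varphi]$ and $F^*$ preserve filtered colimits. So the claim follows from the first case. ∎

**Example 4.5.** Let $F$ be $\mathrm{Syn}(\Sigma_0)\to\mathrm{Syn}(\Sigma_1)$, and let $M=h^1$ be the structure of closed $\Sigma_1$-terms. Adjoining a generic element of a $\Sigma_0$-type $R$ gives the structure of $\Sigma_1$-terms in context $x:R$. Such a term, if it has a $\Sigma_0$-type $R'$, is of the form $g\,x$ for a closed $\Sigma_1$-term $g:R\to R'$. Because $R\to R'$ is itself a $\Sigma_0$-type, $g$ was already present in the reduct of $M$. This is the content of Lem. 4.4 in this case.

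## 5. Semantics

We now define the Kripke model. Its worlds form a small category rather than a poset. In the ordinary reading, the embedding lemma of [AR11, Sect. 8] would let us pass to a poset, but the category is easier to compute with.

**Definition 5.1 (Worlds).** A **world** is a triple $w=(M,N,\gamma_w)$ with $M\in L(\mathcal B)$, $N\in L(\mathcal C)$, and $\gamma_w:F^*M\cong G^*N$. Worlds form the category $W=L(\mathcal B)\times_{L(\mathcal A)}L(\mathcal C)$, so that

$$W(w,w')=\mathrm{Hom}(M,M')\times_{\mathrm{Hom}(F^*M,\,G^*N')}\mathrm{Hom}(N,N').$$

We define $U:\mathcal B\to\mathcal S^W$ and $V:\mathcal C\to\mathcal S^W$ by

$$(Ub)(w)=M(b),\qquad (Vc)(w)=N(c).$$

The isomorphisms $\gamma_w$ form an isomorphism $\gamma:UF\cong VG$.

Either half of a world can be enlarged at will, and the other half follows in a universal way.

**Lemma 5.2 (Lifting).** *Let $w=(M,N,\gamma_w)$ be a world and $m:M\to M_1$ a morphism in $L(\mathcal B)$. There is a morphism $w\to w_1$ with first component $m$ such that for every world $w'$*

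$$W(w_1,w')\cong W(w,w')\times_{\mathrm{Hom}(M,M')}\mathrm{Hom}(M_1,M').$$

*The same holds with the two components exchanged.*

*Proof.* Let $\varphi:G^*N\to F^*M_1$ be the composite of $\gamma_w^{-1}$ and $F^*m$. By Lem. 4.4 for $G$, the canonical map $F^*M_1\to G^*N[\varphi]$ is invertible. It therefore makes $(M_1,N[\varphi])$ into a world $w_1$, with a morphism $w\to w_1$. By (2) and Def. 5.1, both sides of the asserted isomorphism are

$$\mathrm{Hom}(M_1,M')\times_{\mathrm{Hom}(F^*M,\,G^*N')}\mathrm{Hom}(N,N').\qquad∎$$

**Lemma 5.3 (Soundness).** *The functors $U$ and $V$ are LCC. Thus, $(U,V,\gamma)$ is a cocone with vertex $\mathcal S^W$.*

*Proof.* By symmetry, it suffices to treat $U$. It preserves finite limits because these are pointwise.

Let $z\to y$ and $f:y\to x$ be maps in $\mathcal B$. Fix a world $w$ and $\xi\in M(x)$, regarded as a map $h^w\to Ux$. The fiber of $(\Pi_{Uf}Uz)(w)$ over $\xi$ is the hom

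$$\mathrm{Hom}_{Uy}(h^w\times_{Ux}Uy,\ Uz).$$

The functor $h^w\times_{Ux}Uy$ classifies morphisms $w\to w'$ together with an element of $M'(y)$ over the image of $\xi$. By Def. 4.1 and Lem. 5.2, it is represented by the lift $w_1$ of $M\to M[\xi,f]$, with universal element $\eta$.

By the Yoneda lemma, the displayed hom is therefore $M[\xi,f](z)_\eta$. Under this identification, the comparison map $U\Pi_fz\to\Pi_{Uf}Uz$ is given on the fiber over $\xi$ by $s\mapsto\mathrm{ev}(s,\eta)$. This is invertible by Lem. 4.2. ∎

In the model of [AR11], every indexed element comes from a term. The corresponding property of our model is the following.

**Lemma 5.4 (Generic World).** *For all $b\in\mathcal B$ and $c\in\mathcal C$, the map $\chi:\mathrm{Int}(b,c)\to\mathcal S^W(Ub,Vc)$ is invertible.*

*Proof.* Put $P=F^*h^b$ and $N_0=G_!P$, so that $N_0(c)=\mathrm{Int}(b,c)$. Let $\varphi:P\to G^*N_0$ be the unit, and put $M_0=h^b[\varphi]$. By Lem. 4.4 for $F$, the canonical map $G^*N_0\to F^*M_0$ is invertible. Its inverse makes $(M_0,N_0)$ into a world $w_0$.

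For any world $w$, Def. 5.1 and (2) give

$$W(w_0,w)\cong\mathrm{Hom}(h^b,M)\times_{\mathrm{Hom}(P,\,G^*N)}\mathrm{Hom}(N_0,N).$$

The map $\mathrm{Hom}(N_0,N)\to\mathrm{Hom}(P,G^*N)$ is invertible by adjunction. Hence $W(w_0,w)\cong M(b)$. So $w_0$ represents $Ub$, with the universal element given by $h^b\to M_0$.

The Yoneda lemma now yields $\mathcal S^W(Ub,V-)\cong N_0$. Under this isomorphism, the map $P\to G^*\mathcal S^W(Ub,V-)$ of Def. 3.4 becomes the composite

$$F^*h^b\to F^*M_0\cong G^*N_0.$$

This composite is $\varphi$ by the construction of $w_0$. Since $\varphi$ is the unit, its transpose $\chi$ is the identity of $N_0$. ∎

## 6. Gluing Lemma

The lemmas so far give an LCC functor $\mathcal D\to\mathcal S^W$. It turns every map $t:Ib\to Jc$ into a formal interpolant, but we do not yet know that this interpolant composes to $t$. To prove that, we relate the Kripke model to the Yoneda embedding $Y:\mathcal D\to\widehat{\mathcal D}$, where $\widehat{\mathcal D}=\mathcal S^{\mathcal D^{op}}$. Recall that $Y$ is fully faithful and LCC.

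Every object $d\in\mathcal D$ determines a world $\omega(d)=(\mathcal D(d,I-),\mathcal D(d,J-),\iota)$. Precomposition with $\omega:\mathcal D^{op}\to W$ is a functor

$$\rho:\mathcal S^W\to\widehat{\mathcal D},$$

which preserves limits and colimits. By the definition of $\omega$,

$$(\rho U,\rho V,\rho\gamma)\cong(YI,YJ,Y\iota).\tag{3}$$

We do not claim that $\rho$ is LCC. The following construction makes that unnecessary.

**Definition 6.1 (Gluing).** Let $\mathcal G$ be the category of triples $(X,Z,R)$ in which $X\in\mathcal S^W$ and $R$ is the vertex of a span $\rho X\leftarrow R\to Z$ in $\widehat{\mathcal D}$. Define $\pi:\mathcal G\to\widehat{\mathcal D}$ by $\pi(X,Z,R)=Z$. Define $\Delta:\mathcal S^W\to\mathcal G$ by $\Delta X=(X,\rho X,\rho X)$ with the identity span. Then $\pi\Delta=\rho$.

**Lemma 6.2 (Gluing).**

1. *The category $\mathcal G$ and the functor $\pi$ are LCC.*
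2. *The functor $\Delta$ is fully faithful and preserves finite limits. It preserves every dependent product that $\rho$ preserves.*

*Proof.* (1) The category $\mathcal G$ is a comma category of presheaf categories along the accessible functor $(X,Z)\mapsto\rho X\times Z$. Its limits and colimits are computed componentwise. So it is presentable with universal colimits, and hence LCC.

Let $O=(\emptyset,1,\emptyset)$. The objects over $O$ are the triples $(\emptyset,Z,\emptyset)$, so $\mathcal G_{/O}\simeq\widehat{\mathcal D}$. This equivalence identifies $\pi$ with pullback along $O\to1$, which is an LCC functor.

(2) Finite limits are preserved because $\rho$ preserves them. Let $T=(X,Z,R)$ and $x\in\mathcal S^W$. The third component of a map $T\to\Delta x$ is determined by each of the other two. Hence, naturally in $T$ and $x$,

$$\mathcal G(T,\Delta x)\cong\mathrm{Hom}(X,x)\times_{\mathrm{Hom}(R,\rho x)}\mathrm{Hom}(Z,\rho x).\tag{4}$$

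If $T=\Delta X$, then $R\to Z$ is the identity, and (4) reduces to $\mathrm{Hom}(X,x)$. So $\Delta$ is fully faithful.

Now let $P=\Pi_fz$ for $z\to y$ and $f:y\to x$ in $\mathcal S^W$, and assume that $\rho$ preserves this dependent product. Fix a map $T\to\Delta x$. Taking fibers in (4) gives

$$\mathcal G_{/\Delta x}(T,\Delta P)\cong\mathrm{Hom}_x(X,P)\times_{\mathrm{Hom}_{\rho x}(R,\rho P)}\mathrm{Hom}_{\rho x}(Z,\rho P).$$

Pullbacks in $\mathcal G$ are componentwise. So in the same way, $\mathcal G_{/\Delta y}(T\times_{\Delta x}\Delta y,\Delta z)$ is

$$\mathrm{Hom}_y(X\times_xy,z)\times_{\mathrm{Hom}_{\rho y}(R\times_{\rho x}\rho y,\ \rho z)}\mathrm{Hom}_{\rho y}(Z\times_{\rho x}\rho y,\rho z).$$

Evaluation induces a map from the first pullback to the second, term by term. It is invertible on the left term because $P=\Pi_fz$, and on the other two because $\rho P=\Pi_{\rho f}\rho z$. Hence $\Delta P=\Pi_{\Delta f}\Delta z$. ∎

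## 7. Interpolation

**Theorem 7.1 (Exactness).** *For every pushout (1) of LCC categories, or of LCC ∞-categories, and all $b\in\mathcal B$ and $c\in\mathcal C$, the map*

$$\chi:\operatorname*{colim}_{(a,\;u:\,b\to Fa)}\mathcal C(Ga,c)\longrightarrow\mathcal D(Ib,Jc)$$

*is invertible.*

*Proof.* The functor $U$ is LCC by Lem. 5.3, and $\rho U$ is LCC by (3). So $\rho$ preserves the dependent products of maps in the image of $U$. By Lem. 6.2, the functor $\Delta U$ is LCC. The same holds for $\Delta V$. Therefore, $(\Delta U,\Delta V,\Delta\gamma)$ is a cocone with vertex $\mathcal G$, and it induces an LCC functor $K:\mathcal D\to\mathcal G$. Consider the maps

$$\mathrm{Int}(b,c)\xrightarrow{\ \chi\ }\mathcal D(Ib,Jc)\xrightarrow{\ K\ }\mathcal G(KIb,KJc)\xrightarrow{\ \pi\ }\widehat{\mathcal D}(\pi KIb,\pi KJc).$$

The composite $K\circ\chi$ is the map $\chi$ of the cocone $(\Delta U,\Delta V,\Delta\gamma)$. That is the map of Lem. 5.4 followed by the fully faithful functor $\Delta$. So $K\circ\chi$ is invertible.

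The functor $\pi K$ is LCC, and its cocone is $(\rho U,\rho V,\rho\gamma)$. By (3) and the universal property of $\mathcal D$, we have $\pi K\cong Y$. So $\pi\circ K$ is invertible on homs.

Thus, the middle map has both a right and a left inverse. Hence it is invertible, and so is $\chi$. ∎

For the rest of this section and in Sect. 8, we use the ordinary reading and suppress $\iota$.

**Theorem 7.2 (Interpolation).** *In the situation of Def. 2.1, every term $t:S\to T$ has an interpolant, and any two interpolants of $t$ have a common refinement.*

*Proof.* Treating the variables of $\Gamma$ as additional constants of $\Sigma_0$, we may assume that $\Gamma$ is empty. By Lem. 3.2, we can apply Thm. 7.1 to the syntactic categories. Surjectivity of $\chi$ gives an interpolant. By injectivity, two interpolants of $t$ define the same element of a filtered colimit of sets. So they agree at some later index, and that is a common refinement. ∎

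In particular, if $S\to T$ is inhabited over $\Sigma_{12}$, then there is a $\Sigma_0$-type $R$ such that $S\to R$ is inhabited over $\Sigma_1$ and $R\to T$ over $\Sigma_2$. This is Craig interpolation for MLTT.

We also need a relative form of Thm. 7.1.

**Lemma 7.3.** *Let $s\in\mathcal A$, and let $m:b\to Fs$ and $n:c\to Gs$ be maps. Let $t:Ib\to Jc$ satisfy $Jn\circ t=Im$. Then there are $g:a\to s$, $u:b\to Fa$, and $v:Ga\to c$ with*

$$t=Jv\circ Iu,\qquad Fg\circ u=m,\qquad n\circ v=Gg.$$

*The same holds with $\mathcal B$ and $\mathcal C$ exchanged.*

*Proof.* Choose $(a,u,v)$ with $t=Jv\circ Iu$. Replacing $a$ with $a\times s$ and $u$ with $\langle u,m\rangle$, we obtain $g$ with $Fg\circ u=m$. The triples $(a,u,n\circ v)$ and $(a,u,Gg)$ both compose to $Im$. By Thm. 7.1, they are equal in $\mathrm{Int}(b,Gs)$. So there is a map $k:a'\to a$ such that $u$ factors through $Fk$ and $n\circ v\circ Gk=Gg\circ Gk$. Replace $a$ with $a'$. ∎

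## 8. Amalgamation and Definability

An object is **inhabited** if it has a global element. We say that $F$ **reflects inhabitation** if $a$ is inhabited whenever $Fa$ is. For an inclusion of signatures, this is the usual notion of a conservative extension.

**Theorem 8.1 (Amalgamation).** *If $F$ reflects inhabitation, then so does $J$. If $F$ is fully faithful, then so is $J$. The same holds for $G$ and $I$.*

*Proof.* A global element of $Jc$ is a map $I1\to Jc$. By Thm. 7.1, it yields maps $1\to Fa$ and $Ga\to c$. If $F$ reflects inhabitation, then $a$ is inhabited, and so is $c$.

If $F$ is fully faithful, then $(1,\mathrm{id})$ is terminal in the index category of $\mathrm{Int}(1,e)$. Hence $\mathcal D(1,Je)\cong\mathcal C(1,e)$ for every $e$. Taking $e$ to be an exponential shows that $J$ is fully faithful. ∎

**Theorem 8.2 (Definability).** *Assume that $F$ and $G$ reflect inhabitation.*

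1. *If $m:1\to Fs$ and $n:1\to Gs$ satisfy $Im=Jn$, then $m=Fk$ and $n=Gk$ for some $k:1\to s$.*
2. *If $Ib\cong Jc$, then $b\cong Fa_0$ and $c\cong Ga_0$ for some $a_0\in\mathcal A$.*

*Proof.* By Thm. 8.1, the functors $I$ and $J$ reflect inhabitation.

(1) Apply Lem. 7.3 to the identity of $1$. We obtain $g:a\to s$ such that $Fa$ is inhabited and $Gg$ is constant with value $n$. Choose a global element $k_0$ of $a$, and put $k=g\circ k_0$. Then $Gk=n$, and hence $IFk=Im$. So $I$ sends the equalizer of $Fk$ and $m$ to an inhabited object. Therefore, $Fk=m$.

(2) Let $\theta:Jc\to Ib$ be an isomorphism. By Thm. 7.1 with $\mathcal B$ and $\mathcal C$ exchanged, $\theta=Iv\circ Ju$ for some $u:c\to Ga_1$ and $v:Fa_1\to b$. So $Ju$ has a retraction. The object of retractions of $u$ is built from finite limits and exponentials, and $J$ reflects its inhabitation. Hence there is $r:Ga_1\to c$ with $r\circ u=\mathrm{id}$. Thus, $c$ is the object of fixed points of $u\circ r$.

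Put $s=a_1^{a_1}$, and let $\mathrm{Fix}\to s$ be the family whose fiber over an endomorphism is its object of fixed points. Then $c$ is the fiber of $G\,\mathrm{Fix}$ over the global element $n:1\to Gs$ that names $u\circ r$. In the slice $\mathcal B_{/Fs}$, form the object

$$T=\mathrm{Iso}(F\,\mathrm{Fix},\ Fs\times b).$$

The isomorphism $\theta$ is a lift of $Jn$ to $IT$. By Lem. 7.3 with $\mathcal B$ and $\mathcal C$ exchanged, there are $g:a\to s$ with $Ga$ inhabited and a map $Fa\to T$ over $Fs$.

Choose a global element $k$ of $a$, and let $a_0$ be the fiber of $\mathrm{Fix}$ over $g\circ k$. Then $Fk$ gives an element of $T$ over $F(g\circ k)$, which is an isomorphism $Fa_0\cong b$. Finally, $Jc\cong Ib\cong JGa_0$, and $J$ reflects the inhabitation of $\mathrm{Iso}(c,Ga_0)$. ∎

To state this in terms of models, we use the completeness theorem of [AR11, Sect. 8]: A type with an indexed element in every Kripke model is inhabited, and two terms with the same interpretation in every Kripke model are equal.

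**Theorem 8.3 (Beth Definability).** *Let $\Sigma_1$ be a conservative extension of $\Sigma_0$. Let $\Sigma_2$ be a copy of $\Sigma_1$ in which the new symbols are primed.*

1. *Let $s$ be a closed $\Sigma_1$-term of a $\Sigma_0$-type. If $s$ and $s'$ have the same interpretation in every Kripke model of $\Sigma_{12}$, then $s$ is equal over $\Sigma_1$ to a $\Sigma_0$-term.*
2. *Let $S$ be a closed $\Sigma_1$-type. If $S$ and $S'$ have isomorphic interpretations in every Kripke model of $\Sigma_{12}$, then $S$ is isomorphic over $\Sigma_1$ to a $\Sigma_0$-type.*

*Proof.* By completeness, $s\equiv s'$ holds in the first case, and $\mathrm{Iso}(S,S')$ is inhabited in the second. Apply Lem. 3.2 and Thm. 8.2. ∎

Conservativity cannot be dropped. Let $\Sigma_0$ declare a type $X$ all of whose elements are equal, and let $\Sigma_1$ add a constant $c:X$. Then $c\equiv c'$, but $X$ has no closed $\Sigma_0$-term.

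## 9. Sums and Natural Numbers

Our Kripke model does not interpret sums as coproducts of indexed sets. Nevertheless, sums require no new model, because the pushout (1) inherits them. The closure argument below is familiar from the theory of modalities ([RSS20]).

**Theorem 9.1 (Sums).** *Assume that $\mathcal A$, $\mathcal B$, and $\mathcal C$ have disjoint finite coproducts, preserved by $F$ and $G$. Then $\mathcal D$ has disjoint finite coproducts, preserved by $I$ and $J$. Moreover, (1) is also a pushout among LCC categories with disjoint finite coproducts and the LCC functors that preserve them.*

*Proof.* We write $0$, $2$, and $i_1,i_2:1\to2$ for the initial object of $\mathcal A$, the coproduct $1+1$, and its injections. We use the same names for their images in the other three categories. In each of them, $i_1$ and $i_2$ are monic and have pullback $0$. For $e\to2$, let $e_1$ and $e_2$ be the pullbacks along $i_1$ and $i_2$. Call an object $X$ **local** if

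- $\mathrm{Hom}(e,X)\to\mathrm{Hom}(e_1,X)\times\mathrm{Hom}(e_2,X)$ is invertible for every $e\to2$, and
- $\mathrm{Hom}(e,X)$ is terminal for every $e\to0$.

Equivalently, the canonical maps $2\times X\to\Pi_{i_1}X\times_2\Pi_{i_2}X$ and $0\times X\to0$ are invertible. This form of the condition is preserved by LCC functors. All objects of $\mathcal B$ and $\mathcal C$ are local, so their images in $\mathcal D$ are local.

Local objects are closed under finite limits. They are also closed under dependent products. Indeed, let $z\to y$ and $f:y\to x$ be maps between local objects. The hom $\mathrm{Hom}(e,\Pi_fz)$ lies over $\mathrm{Hom}(e,x)$. Its fiber over $g$ is the fiber of $\mathrm{Hom}(g^*y,z)\to\mathrm{Hom}(g^*y,y)$ over the projection. If $e$ lies over $2$, then so does $g^*y$, and the two parts of $g^*y$ are the pullbacks of $y$ to $e_1$ and $e_2$. So locality of $x$ gives the required isomorphism on the base, and locality of $y$ and $z$ gives it on the fibers. The case of $e$ over $0$ is the same.

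Thus, the local objects form a full LCC subcategory of $\mathcal D$ through which $I$ and $J$ factor. By the universal property, every object of $\mathcal D$ is local. Hence $0$ is initial, and every $e\to2$ is the coproduct of $e_1$ and $e_2$.

For any $X$ and $X'$, the object $\Pi_{i_1}X\times_2\Pi_{i_2}X'$ has the parts $X$ and $X'$. This follows from the Beck–Chevalley condition, because $i_1$ and $i_2$ are disjoint monomorphisms. So this object is a disjoint coproduct $X+X'$. The formula shows that an LCC functor preserving $0$ and $1+1$ preserves all finite coproducts. This applies to $I$, to $J$, and to the functor induced by any cocone that preserves finite coproducts. ∎

Pushouts of LCC categories exist (see, e.g., [Bid20]), and pushouts are unique up to equivalence. So every pushout of LCC categories with disjoint finite coproducts is exact. Consequently, Thm. 7.2 also holds for MLTT with an empty type and disjoint binary sums.

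Induction over the natural numbers is not inherited in this way, and interpolation fails for it.

**Theorem 9.2 (Natural Numbers).** *Extend MLTT with a type $\mathbb N$ of natural numbers and its usual dependent eliminator. Then there is a term without an interpolant in the sense of Def. 2.1, even for empty $\Sigma_0$.*

*Proof.* Let $\Theta_1$ declare a family $X:(n{:}\mathbb N)\,\mathrm{type}$ and constants of the types

$$\mathrm{Iso}(X\,0,\ \mathbb N)\qquad\text{and}\qquad\textstyle\prod_{n:\mathbb N}\mathrm{Iso}\big(X(n+1),\ X\,n\to\mathbb N\big).$$

Let $\Theta_2$ be a primed copy. Over $\Sigma_{12}$, induction yields a term of type $\prod_n\mathrm{Iso}(X\,n,X'n)$, and hence an invertible term

$$t:\textstyle\sum_nX\,n\to\sum_nX'n.$$

Interpret the theory in sets, with $X$ and $X'$ the sequence $\mathbb N,\mathbb N^{\mathbb N},\ldots$. The domain of $t$ then has cardinality $\beth_\omega$. An interpolant $(R,u,v)$ would inject it into the interpretation of $R$. But by induction on types, every type over the empty signature has a finite $k$ such that all of its values have cardinality at most $\beth_k$. This is a contradiction. ∎

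## 10. Conclusion and Future Work

We have shown that MLTT has proof-relevant interpolation over arbitrary signatures, with interpolants that are unique up to common refinement. Amalgamation and Beth definability follow. Interpolation persists when disjoint sums are added, and its proof-relevant form fails for natural numbers. The argument needs no normal forms. It rests on the fact that dependent products allow any enlargement of a reduct to be lifted, so that two signatures have a joint Kripke model.

We have proved the homotopical theorem for ∞-categories only and have not translated it into the syntax of intensional type theory. We also leave open the treatment of truncations and quotient types, which cannot be added by the argument of Thm. 9.1. Finally, although an interpolant can always be found by enumerating derivations, our proof gives no explicit bound on its size.
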